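\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}
\setlist{noitemsep,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal Rental Mechanisms for Non-Identical Agents\\ with Stagewise Individual Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the rental game of Berzack, Oshman and Talgam-Cohen, one asset is rented over $n$ days to agents who arrive online, have private valuations, and never accept negative cumulative utility. For objectives that penalize payments, such as consumer surplus, optimal mechanisms were known only for i.i.d.\ agents or, more generally, for a concave opportunity cost. The case of arbitrary distributions was left open.

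We solve the game for arbitrary independent distributions, any number of agents per day, and every reward that is affine in the payment and non-decreasing in the valuation. A single agent is offered at most one agreement of each length, with threshold payments for short rentals and Myerson increments for long ones. Several agents compete in a second-price auction on a cost-dependent virtual value. For distributions of total support size $M$, the solution is computed in $O(nM\log M)$ arithmetic operations. We also determine the optimum when lotteries and Bayesian truthfulness are allowed. Finally, we show that no cost-independent virtual value describes the deterministic optimum, and that the problem is NP-hard if the reward need not be monotone.
\end{abstract}

\section{Introduction}

The owner of a rentable asset must weigh today's customer against those who will be turned away during the rental. Berzack, Oshman and Talgam-Cohen~\cite{BOT25} model this decision as a \emph{rental game}. Agents arrive over $n$ days, each with a private value per day of use, and the designer may sign an irrevocable agreement that fixes a duration and daily payments. Agents are \emph{stagewise individually rational} (stagewise-IR): at no point may their payments exceed the value received so far. A first-day payment of $t$ therefore excludes all valuations below $t$, however attractive the rest of the agreement is, and Myerson's characterization of truthfulness~\cite{Mye81} fails.

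\paragraph{Stagewise auctions and objectives.}
Each day of the game is a \emph{stagewise auction with seller cost} (SWAC), in which the cost $c(x)$ of an $x$-day rental is the future reward it displaces. For welfare, revenue and their positive combinations, Myerson-style auctions remain optimal~\cite{BOT25,BOT26}. The difficult case is a designer who dislikes payments, for instance one with the \emph{negative tradeoff} reward $\alpha v-\beta p$ per day. Consumer surplus is the case $\alpha=\beta=1$. For i.i.d.\ agents, the mechanism of~\cite{BOT25} rents for either one day or the whole horizon. The follow-up~\cite{BOT26} handles every concave cost, and several agents per day. Arbitrary non-identical distributions are posed as an open problem in~\cite[Section~9]{BOT25}.

\paragraph{Challenges with non-identical agents.}
Concavity already fails when demand rises over time, and the optimal menu then looks different.

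\begin{example}[Intermediate durations]\label{ex:intro}
Let $n=3$ and let the objective be consumer surplus. The first agent's valuation is uniform on $\{1,6,30\}$, and the next two agents have known valuations $4$ and $15$. Then $c(1)=0$, $c(2)=4$ and $c(3)=19$. Theorem~\ref{thm:single} yields the following menu: one day for free, two days for just over $1$, and three days for just over $6$, all paid upfront. Valuation $6$ would prefer three days to two, but cannot afford them.
\end{example}

The price of each duration is the valuation it must exclude. Thus the cost of adding a threshold depends on where the other thresholds are, and the allocation cannot be optimized separately for each valuation.

\subsection{Our Results}

We allow every daily reward of the form
\begin{equation}\label{eq:reward}
g(v,p)=a(v)+b(v)\,p,\qquad a\text{ and }b\text{ non-decreasing}.
\end{equation}
These are exactly the rewards that are affine in $p$ and non-decreasing in $v$ for every $p\ge0$ (take $p=0$ and $p\to\infty$). So \eqref{eq:reward} covers the entire model of~\cite{BOT25}, including the four families solved there. It also includes negative tradeoff with $\alpha<\beta$, and redistributive objectives in which $b$ changes sign.

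\begin{theorem}[Main theorem]\label{thm:main}
Consider a rental game with any number of agents per day, independent valuations with arbitrary distributions, and integrable rewards of the form~\eqref{eq:reward}. Let $R_d$ be the supremum of the expected reward from day $d$ onward over deterministic truthful mechanisms, starting with a free asset.
\begin{enumerate}
\item Put $R_{n+1}=0$ and $c_d(x)=R_{d+1}-R_{d+\max\{x,1\}}$. For an agent $i$ of day $d$, let $\Gamma_i(\lambda)$ be the optimal reward from $i$ alone when every nonempty rental costs $c_d(x)+\lambda$. Then $\Gamma_i(\lambda)$ is the maximum of the explicit function~\eqref{eq:Phi} of at most $n$ thresholds, and
\begin{equation}\label{eq:main}
R_d=R_{d+1}+\int_0^\infty\Big(1-\prod_{i\text{ of day }d}\big(1+\Gamma_i'(\lambda)\big)\Big)\,d\lambda .
\end{equation}
\item For every $\varepsilon>0$, an explicit deterministic truthful mechanism earns at least $R_1-\varepsilon$. With one agent per day and atomless distributions, $R_1$ is attained.
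\item If the supports are finite, of total size $M\ge2$, then the exact values $R_d$ and the mechanism are computed in $O(nM\log M)$ arithmetic operations.
\end{enumerate}
\end{theorem}

The $\varepsilon$ allows for prices ``just over'' a threshold, as in Example~\ref{ex:intro}. That the optimum need not be attained in dominant strategies was observed in~\cite{BOT26}. For bounded continuous distributions we give an additive fully polynomial approximation scheme. Table~\ref{tab:results} compares the theorem with earlier work.

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\toprule
 & \cite{BOT25} & \cite{BOT26} & Theorem~\ref{thm:main}\\
\midrule
Opportunity cost & from an i.i.d.\ game & concave & arbitrary\\
Reward & $\alpha v-\beta p$, $\alpha\ge\beta$ & consumer-aligned & all of \eqref{eq:reward}\\
Agents per day & one & any number & any number\\
Distributions & with a density & with a density & arbitrary\\
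\bottomrule
\end{tabular}
\caption{Rental games solved for rewards that penalize payments. Consumer-aligned rewards slightly generalize negative tradeoff. Except for consumer surplus, optimality in the first column is among finite menus.}
\label{tab:results}
\end{table}

\paragraph{Lotteries.}
A second question of~\cite[Appendix~B.1]{BOT25} is whether selling lotteries helps. When stagewise IR must hold with probability one, we find the exact optimum over all randomized, Bayesian truthful mechanisms (Theorem~\ref{thm:lottery}). Lotteries do not help if $\E[b(v)]\ge0$. If $b\le0$, they approach the reward of a designer who sees each valuation on arrival.

\paragraph{Limits.}
One might hope for a virtual value that, like those of~\cite{Mye81,BOT25}, does not depend on the cost. None exists, even for a uniform valuation and four days (Proposition~\ref{prop:novv}). One might also hope to drop the monotonicity in~\eqref{eq:reward}. Exact optimization is then NP-hard, even if $b=0$ (Theorem~\ref{thm:hard}).

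\paragraph{Paper organization.}
Sections~\ref{sec:model}--\ref{sec:properties} contain the model, the reduction to SWACs, and basic properties. Section~\ref{sec:single} solves the single-agent problem, and Section~\ref{sec:rental} proves Theorem~\ref{thm:main}. Sections~\ref{sec:lottery} and~\ref{sec:limits} treat lotteries and the two limits. Section~\ref{sec:future} lists open questions.

\subsection{Related Work}

\paragraph{Rental games and constrained buyers.}
The rental game extends prophet inequalities over time~\cite{APS23} to private valuations. From~\cite{BOT25} we take the reduction to SWACs, threshold payments, the lower bound on payments in Proposition~\ref{prop:basic}, and the idea of merging adjacent menu entries. The follow-up~\cite{BOT26} uses rearrangements to show that monotone allocations suffice for consumer-aligned objectives in single-winner auctions. It also shows by example that charging the full bid with small probability screens ex-post IR buyers cheaply, a device that we use in Section~\ref{sec:lottery}. Its results on other constraints and on several simultaneous winners are outside our scope.

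\paragraph{Downward incentive constraints.}
Moore~\cite{Moo84} showed that downward constraints suffice for single-buyer revenue maximization; see~\cite{Yoo26,BOT26} for several buyers. Yang~\cite{Yan21,Yan26} proves general theorems of this kind through finite type spaces, including for redistributive welfare weights. Lemma~\ref{lem:merge} is in the same spirit, but must also preserve the payments that deter overbidding.

\paragraph{Marginal revenue.}
Building an auction from single-agent problems is the marginal revenue approach of Bulow and Roberts~\cite{BR89}. It was extended to non-linear agents in~\cite{AFHH13}, and used for deterministic auctions in~\cite{Ma19}. In general it is only approximately optimal. It is exact here because every truthful SWAC serves an upward-closed set of valuations. Our definition of a virtual value by a break-even charge, and the product in~\eqref{eq:main}, parallel Whittle's treatment of the Gittins index~\cite{Whi80}. For consumer surplus with unconstrained agents, see~\cite{HR08}.

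\section{Our Model}\label{sec:model}

We write $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$. All mechanisms are Borel measurable.

\paragraph{Agents and rewards.}
An agent's valuation $v$ has a distribution $\D$ on a closed interval $\V\subseteq[0,\infty)$. The interval may be unbounded, and $\D$ may have atoms and gaps. The reward is~\eqref{eq:reward} with $a,b:\V\to\mathbb R$. We assume that it is \emph{integrable}, meaning that
\[
H(v)=|a(v)|+(1+v)|b(v)|
\]
has finite expectation. Valuations are independent. All of these data may depend on the agent, which we indicate by a subscript when needed.

\paragraph{Stagewise auctions.}
Fix a horizon $n$ and a non-decreasing cost $c:\{0,\dots,n\}\to\mathbb R$ with $c(0)=0$. Let $\gamma_j=c(j)-c(j-1)$. A \emph{schedule} is a list $(p_1,\dots,p_x)$ of nonnegative daily payments, where $0\le x\le n$. Valuation $v$ can \emph{afford} it if $p_1+\dots+p_j\le jv$ for all $j\le x$. If the total payment is $P$, the agent's utility is $xv-P$ and the designer's net reward is $a(v)x+b(v)P-c(x)$.

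A single-agent SWAC maps each bid $v\in\V$ to a schedule, of length $X(v)$ and total $P(v)$. It is \emph{truthful} if every valuation can afford its own schedule and weakly prefers it to that of any other bid it can afford. Any menu gives such a SWAC, by assigning each valuation its choice.

A SWAC for several agents gives a nonempty schedule to at most one of them. It is truthful if fixing the other bids always leaves each agent with a truthful single-agent SWAC. We write $\OPT(c)$ for the supremum of the expected net reward over truthful SWACs. Auctions are deterministic except in Section~\ref{sec:lottery}.

\paragraph{Rental mechanisms.}
On each day $d=1,\dots,n$, a finite nonempty set of new agents arrives. If the asset is free, the designer runs a truthful SWAC of horizon $n-d+1$, which may depend on the history. Agents who are not served leave. The objective is the expected sum of the daily rewards.

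\section{From Rental Games to Stagewise Auctions}\label{sec:reduction}

We need the reduction of~\cite{BOT25} in a form that tolerates errors. Let $\OPT_d$ denote $\OPT$ for the agents and horizon of day $d$.

\begin{lemma}\label{lem:reduction}
Let $R_1\ge\dots\ge R_{n+1}=0$ be any numbers, and put $c_d(x)=R_{d+1}-R_{d+\max\{x,1\}}$.
\begin{enumerate}
\item If $\OPT_d(c_d)\le R_d-R_{d+1}+\eta_d$ for all $d$, where $\eta_d\ge0$, then no rental mechanism earns more than $R_1+\sum_d\eta_d$.
\item If for each $d$ a truthful SWAC earns at least $R_d-R_{d+1}-\eta'_d$ under $c_d$, where $\eta'_d\ge0$, then running these SWACs earns at least $R_1-\sum_d\eta'_d$.
\end{enumerate}
In particular, the optimal values satisfy $R_d=R_{d+1}+\OPT_d(c_d)$.
\end{lemma}

\begin{proof}
Suppose that the asset is free on day $d$, and is next free on day $d'\le n+1$. Let $Y_d$ be the realized net reward of that day's auction under $c_d$. Its reward before subtracting the cost is
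\[
Y_d+R_{d+1}-R_{d'}=\big(Y_d-(R_d-R_{d+1})\big)+R_d-R_{d'} .
\]
Summing over the free days, the total reward is $R_1+\sum_{d\text{ free}}\big(Y_d-(R_d-R_{d+1})\big)$. The valuations of day $d$ are independent of the history, so both bounds follow by conditioning on it. For the last assertion, apply them to the numbers defined by the recursion, which are non-increasing since $\OPT_d\ge0$.
\end{proof}

\section{Useful Properties of Stagewise Auctions}\label{sec:properties}

This section and the next concern a single agent.

\begin{proposition}\label{prop:basic}
In a truthful SWAC, the following hold for all $w<v$.
\begin{enumerate}
\item $X(v)v-P(v)\ge\max\{0,\,X(w)v-P(w)\}$.
\item If $X(w)\ge1$, then $X(v)\ge1$.
\item If $(X(w),P(w))\ne(X(v),P(v))$, then $P(v)\ge w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Valuation $v$ can afford both schedules, which gives the first claim. If $X(w)\ge1$, then $X(w)v-P(w)>X(w)w-P(w)\ge0$, which gives the second. For the third, suppose $P(v)<w$. Then $w$ can also afford both schedules, so
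\[
w\big(X(v)-X(w)\big)\le P(v)-P(w)\le v\big(X(v)-X(w)\big).
\]
Hence $X(v)\ge X(w)$, and equal lengths would imply equal payments. Therefore $X(v)\ge X(w)+1$ and $P(v)\ge w$, a contradiction.
\end{proof}

A \emph{cut} is an upward-closed subset of $\V$. It is empty or has the form $\V\cap[t,\infty)$ or $\V\cap(t,\infty)$, and cuts are totally ordered by inclusion. The \emph{threshold} of a cut is $t(U)=\inf U$, with the convention $t(\emptyset)=0$. Its \emph{entry price} is $\ell(U)=t(U)$ for $U\ne\V$. We set $\ell(\V)=0$, since in that case nobody has to be excluded. Define
\[
Q(U)=\Pr[v\in U],\qquad A(U)=\E[a\one_U],\qquad B(U)=\E[b\one_U],\qquad G(U)=A(U)+t(U)B(U)^+ .
\]

\begin{proposition}\label{prop:parts}
If $U'\subseteq U$ are cuts, then $B(U')^-\le B(U)^-$. Moreover, let $S_1\supseteq\dots\supseteq S_s\supseteq S_{s+1}=\emptyset$ be cuts, and let $P$ equal $P_i$ on $S_i\setminus S_{i+1}$ and $P_0=0$ outside $S_1$. Then
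\begin{equation}\label{eq:parts}
\E[bP]=\sum_{i=1}^s(P_i-P_{i-1})B(S_i)^+-\sum_{i=1}^sP_i\big(B(S_i)^--B(S_{i+1})^-\big).
\end{equation}
\end{proposition}

\begin{proof}
If $B(U')<0$, then $b$ is negative somewhere in $U'$, and so everywhere in $U\setminus U'$. Thus $B(U)\le B(U')$, proving the first claim. For the second, write $\E[bP]=\sum_i(P_i-P_{i-1})B(S_i)$, split $B=B^+-B^-$, and sum the negative part by parts.
\end{proof}

In~\eqref{eq:parts}, the first sum favors large payment increments and the second favors small payments. Because $b$ is monotone, one payment rule will optimize both.

\section{Monotonicity and Optimal Payments}\label{sec:single}

\begin{definition}[Ladder]
A \emph{ladder} $L$ is a chain of cuts $U_1\supseteq\dots\supseteq U_n$, with $U_{n+1}=\emptyset$. It allocates $|\{j:v\in U_j\}|$ days to bid $v$. Its \emph{value} is
\begin{equation}\label{eq:Phi}
\Phi(L)=\sum_{j=1}^n\Big[G(U_j)-\gamma_jQ(U_j)-\ell(U_j)\big(B(U_j)^--B(U_{j+1})^-\big)\Big].
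\end{equation}
\end{definition}

\begin{definition}[Ladder auction]
Put $\pi_0=\mu_0=0$. For each $j$ with $U_j\neq\emptyset$, let
\[
\pi_j=\begin{cases}\ell(U_j)&\text{if }B(U_j)<0,\\ \pi_{j-1}+t(U_j)&\text{if }B(U_j)\ge0,\end{cases}
\qquad\qquad \mu_j=\mu_{j-1}+t(U_j).
\]
For $\delta\in[0,1]$, the auction $\mathsf A(L,\delta)$ uses the allocation of $L$ and charges $\pi_j^\delta=(1-\delta)\pi_j+\delta\mu_j$ for $j$ days. Each day, the agent pays the smaller of the bid and the outstanding balance.
\end{definition}

By Proposition~\ref{prop:parts}, the indices with $B(U_j)<0$ form an initial segment. So $\pi$ consists of threshold payments followed by Myerson increments. The Myerson prices $\mu$ are mixed in only to handle valuations that lie exactly on a threshold.

\begin{theorem}\label{thm:single}
For one agent and any cost, $\OPT(c)=\max_L\Phi(L)$. If $\D$ is atomless, then some auction $\mathsf A(L,0)$ is truthful and attains this value.
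\end{theorem}

\subsection{Ladder Auctions: Truthfulness and Reward}

\begin{lemma}\label{lem:truthful}
The auction $\mathsf A(L,\delta)$ is truthful if $\delta>0$, or if all cuts of $L$ are closed. Under truthful bids, its expected net reward differs from $\Phi(L)$ by at most $\delta n\E[H]$.
\end{lemma}

\begin{proof}
Write $t_j=t(U_j)$. Both $\pi$ and $\mu$ satisfy $\ell(U_j)\le P_j\le P_{j-1}+t_j$, and hence so does $\pi^\delta$. In particular, $0\le\pi_j\le\pi_j^\delta\le\mu_j\le jt_j$. A valuation $w$ that receives $i$ days has $w\ge t_j$ for all $j\le i$. Its balance is therefore paid within $i$ days, its schedule is affordable, and it does not gain from a bid that receives at most $i$ days.

Suppose that $w$ can afford a bid $v$ that receives $j>i$ days. Since $w\notin U_j$, we have $w<v$ and
\[
w\le t_j=\ell(U_j)\le\pi_j\le\pi_j^\delta .
\]
The first payment $\min\{v,\pi_j^\delta\}$ is at most $w$, so equality holds throughout. This is impossible if $U_j$ is closed. If $\delta>0$, it implies $\pi_j^\delta=\mu_j$. Then $\pi_j^\delta-\pi_i^\delta\ge\mu_j-\mu_i\ge(j-i)w$, and the deviation does not help.

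For the reward, $\E[aX-c(X)]=\sum_j(A(U_j)-\gamma_jQ(U_j))$. Apply~\eqref{eq:parts} to $\pi$. If $B(U_j)<0$, the $j$th term of the first sum vanishes and $\pi_j=\ell(U_j)$. Otherwise the $j$th term of the second sum vanishes and $\pi_j-\pi_{j-1}=t_j$. So the reward for $\delta=0$ is $\Phi(L)$. Passing to $\pi^\delta$ changes the payment of $v$ by at most $\delta nv$.
\end{proof}

\begin{lemma}\label{lem:attain}
The function $\Phi$ attains its maximum over ladders. For each $\lambda\ge0$, the function $G-\lambda Q$ attains its maximum over cuts.
\end{lemma}

\begin{proof}
Take a maximizing sequence of ladders. Since cuts are totally ordered, we may pass to a subsequence along which each coordinate is monotone. The indicators then converge pointwise to those of a ladder $(U_j)$, and $Q,A,B$ converge by dominated convergence.

If $U_j\ne\emptyset$, the $j$th thresholds converge to $t(U_j)$. The entry prices have lower limit at least $\ell(U_j)$: they converge if $U_j\ne\V$, and $\ell(\V)=0$. They appear in~\eqref{eq:Phi} with nonpositive coefficients. If $U_j=\emptyset$, the $j$th summand tends to zero, by Proposition~\ref{prop:parts} and the bound $t(U)|B(U)|\le\E[H\one_U]$. Hence the limit is a maximizer. The same argument applies to $G-\lambda Q$.
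\end{proof}

\subsection{Finitely Many Valuations: Monotone W.L.O.G.}

Let $T\subseteq\V$ be finite. An \emph{assignment} gives each $v\in T$ an option $(X(v),P(v))\in[0,n]\times[0,\infty)$. We allow fractional lengths for use in Section~\ref{sec:lottery}. Its \emph{blocks} $T_1<\dots<T_s$ are the maximal runs of consecutive points with the same option, and $(x_i,P_i)$ denotes the option of $T_i$. The assignment is \emph{downward truthful} if each point weakly prefers its option to $(0,0)$ and to the options of all lower points. It is \emph{separated} if $P_i\ge\max T_{i-1}$ for all $i\ge2$.

\begin{lemma}\label{lem:merge}
Let $\kappa$ be any real function of the length, and put $r(v;x,P)=a(v)x+b(v)P-\kappa(x)$. Every downward truthful assignment can be replaced by one that is downward truthful, uses only the original options, has $x_1<\dots<x_s$, and does not decrease $r$ at any point. If the original assignment is separated, so is the new one.
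\end{lemma}

\begin{proof}
Let $i$ be the first index with $x_{i+1}\le x_i$, if there is one. Downward truthfulness gives
\begin{equation}\label{eq:merge}
P_i-P_{i+1}\ge(x_i-x_{i+1})v\ge0
\end{equation}
for $v\in T_{i+1}$, and therefore also for $v\in T_i$. As $a$ and $b$ are non-decreasing, so is
$\Delta(v)=r(v;x_i,P_i)-r(v;x_{i+1},P_{i+1})$.

If $\Delta\ge0$ on $T_{i+1}$, give this block the option $(x_i,P_i)$. The points of $T_i$ weakly prefer that option to $(0,0)$ and to all earlier options, none of which is longer. The higher points of $T_{i+1}$ therefore do so too.

Otherwise $\Delta<0$ on $T_i$, and we give $T_i$ the option $(x_{i+1},P_{i+1})$. By~\eqref{eq:merge}, no utility decreases. If the assignment was separated, then $P_{i+1}\ge\max T_i$, so the new price exceeds every point below $T_i$.

In both cases, later blocks face a subset of their previous constraints. Downward truthfulness and separation are preserved, no reward decreases, and the number of blocks drops. Repeating this step proves the lemma.
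\end{proof}

\subsection{Arbitrary Distributions: Ladders Are Optimal}

A truthful SWAC may change its allocation infinitely often. We avoid this difficulty by applying Lemma~\ref{lem:merge} to a sample. Draw an infinite i.i.d.\ sequence from $\D$, and let a subscript $N$ refer to the empirical distribution of the first $N$ points, with $\V$ unchanged.

\begin{lemma}\label{lem:sample}
Almost surely, $Q_N\to Q$ and $G_N\to G$ uniformly over cuts, and $\Phi_N\to\Phi$ uniformly over ladders.
\end{lemma}

\begin{proof}
We use the Glivenko--Cantelli argument. Let $h\ge0$ be integrable and let $\eta>0$. Take $\emptyset$, $\V$, and the open and closed cuts at finitely many quantiles of the measure $h\,d\D$. They can be chosen so that every cut lies between two of them whose $h$-integrals differ by at most $\eta$. The strong law for these cuts, with $\eta\to0$, gives $\sup_U|\E_N[h\one_U]-\E[h\one_U]|\to0$. Taking $h=1,a^\pm,b^\pm$ shows that $Q_N,A_N,B_N$ converge uniformly.

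For each integer $K$, distinguishing $t(U)\le K$ from $t(U)>K$ gives
\[
t(U)|B_N(U)-B(U)|\le K\sup_{U'}|B_N(U')-B(U')|+\E_N[H\one_{v>K}]+\E[H\one_{v>K}].
\]
Let $N\to\infty$ and then $K\to\infty$. The left side tends to zero uniformly, which handles $G$. It also handles $\Phi$, because $\ell(U_j)\le t(U_j)$, and $\ell(U_j)\le t(U_{j+1})$ unless $U_{j+1}$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Lemmas~\ref{lem:truthful} and~\ref{lem:attain} give $\OPT(c)\ge\max\Phi$. Conversely, restrict a truthful SWAC to the set $T$ of the first $N$ sample points. By Proposition~\ref{prop:basic}, this assignment is downward truthful and separated. Apply Lemma~\ref{lem:merge} with $\kappa=c$. We obtain blocks $T_1<\dots<T_s$ with integer lengths $x_1<\dots<x_s$ and prices $P_i$. Put $x_0=P_0=0$, and define
\[
\tau_i=\min\{\min T_i,\,P_i\},\qquad S_i=\{v\in\V:\ v\ge\tau_i\text{ and }v>\max T_{i-1}\},
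\]
omitting the last condition for $i=1$. These cuts are nested, and $S_i\cap T=T_i\cup\dots\cup T_s$. For $i\ge2$, separation gives $\ell(S_i)=\tau_i=t(S_i)$. For $i=1$ we have $\ell(S_1)\le\tau_1\le t(S_1)$. We claim that
\begin{equation}\label{eq:pricebounds}
\ell(S_i)\le P_i\qquad\text{and}\qquad P_i-P_{i-1}\le(x_i-x_{i-1})\,t(S_i).
\end{equation}
The first inequality follows from $\tau_i\le P_i$. The second is trivial if $i=1$ and $x_1=0$, since then $P_1=0$. Otherwise $x_i-x_{i-1}\ge1$, so $P_i-P_{i-1}\le(x_i-x_{i-1})P_i$. Downward truthfulness gives $P_i-P_{i-1}\le(x_i-x_{i-1})\min T_i$. The smaller of these bounds is $(x_i-x_{i-1})\tau_i$, proving the claim.

Define a ladder $L_N$ by $U_j=S_i$ for $x_{i-1}<j\le x_i$, and $U_j=\emptyset$ for $j>x_s$. Substitute~\eqref{eq:pricebounds} into~\eqref{eq:parts} for the empirical distribution. This bounds the empirical net reward of the new assignment, and hence of the original SWAC, by $\Phi_N(L_N)$. As $N\to\infty$, the strong law and Lemma~\ref{lem:sample} bound the expected net reward by $\max\Phi$.

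If $\D$ is atomless, replace each cut of a maximizing ladder by its closure. This preserves $Q,A,B,t$ and does not increase $\ell$. The ladder remains a maximizer, and Lemma~\ref{lem:truthful} applies with $\delta=0$.
\end{proof}

\section{Finding Optimal Rental Mechanisms}\label{sec:rental}

\subsection{Cost-Dependent Virtual Values}

Suppose that the designer incurs an extra charge $\lambda$ whenever the agent is served. We define the virtual value of $v$ as the largest charge at which the optimal ladder still serves $v$. We state the construction abstractly, since it will be used more than once.

An \emph{offer} $L$ has a cut $S_L$ and a value $w_L\le n\E[H\one_{S_L}]$. A family of offers is \emph{admissible} if it contains the null offer $(\emptyset,0)$ and the maximum
\[
\Gamma(\lambda)=\max_L\{w_L-\lambda Q(S_L)\}
\]
is attained for every $\lambda\ge0$. Ladders, with $S_L=U_1$ and $w_L=\Phi(L)$, are admissible by Lemma~\ref{lem:attain}, since the charge just adds $\lambda$ to $\gamma_1$.

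\begin{lemma}\label{lem:index}
For an admissible family, one can choose maximizers $L(\lambda)$, $\lambda>0$, whose cuts $S(\lambda)$ shrink as $\lambda$ grows. The \emph{virtual value}
$\psi(v)=\sup\big(\{0\}\cup\{\lambda>0:v\in S(\lambda)\}\big)$ is then non-decreasing, and:
\begin{enumerate}
\item $\E[(\psi-\lambda)^+]=\Gamma(\lambda)$ for $\lambda\ge0$, and $\Pr[\psi>\lambda]=-\Gamma'(\lambda)$ for almost every $\lambda>0$;
\item $\inf_{\lambda\ge0}\{\Gamma(\lambda)+\lambda Q(S)\}=\E[\psi\one_S]$ for every cut $S$;
\item $w_{L(\lambda)}=\E[\psi\one_{S(\lambda)}]$ for $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose any maximizers and let $q(\lambda)=Q(S(\lambda))$. Two maximizers with the same mass have the same value, so we may use the same offer whenever the masses agree. For $\lambda<\lambda'$, optimality gives
\[
(\lambda'-\lambda)q(\lambda')\le\Gamma(\lambda)-\Gamma(\lambda')\le(\lambda'-\lambda)q(\lambda).
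\]
So $q$ is non-increasing and the cuts shrink. Also, $\Gamma$ is $1$-Lipschitz with $\Gamma'=-q$ almost everywhere. Since $0\le\Gamma(\lambda)\le\E[(nH-\lambda)^+]\to0$, we get $\Gamma(\lambda)=\int_\lambda^\infty q$.

The function $\psi$ is non-decreasing because each $S(\lambda)$ is a cut, and
\begin{equation}\label{eq:sandwich}
\{\psi>\lambda\}\subseteq S(\lambda)\subseteq\{\psi\ge\lambda\}.
\end{equation}
Hence $\Pr[\psi>\lambda]=q(\lambda)$ for all but countably many $\lambda$, proving the first claim. It follows that $\Gamma(\lambda)+\lambda Q(S)\ge\E[\psi\one_S]$, with equality if $\psi\ge\lambda$ on $S$ and $\psi\le\lambda$ elsewhere. Together with~\eqref{eq:sandwich}, this proves the third claim. For the second, take $\lambda=\inf_S\psi$ if $Q(S)>0$, and let $\lambda\to\infty$ otherwise.
\end{proof}

\subsection{Optimal Auction for Several Agents}

Apply Lemma~\ref{lem:index} to the ladders of each agent $i$, obtaining $\Gamma_i$, $L_i(\lambda)$, $S_i(\lambda)$ and $\psi_i$.

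\begin{definition}[Virtual second-price auction]\label{def:auction}
Fix a grid $0<\lambda_1<\dots<\lambda_K$ and $\delta\in(0,1]$.
\begin{enumerate}
\item The \emph{level} of bid $v_i$ is the number of indices $s$ with $v_i\in S_i(\lambda_s)$.
\item The highest positive level wins, with ties broken in a fixed order. If all levels are zero, nobody is served.
\item Let $s$ be the lowest level at which the winner $i$ would still win. The winner receives the schedule that $\mathsf A(L_i(\lambda_s),\delta)$ gives to $v_i$.
\end{enumerate}
\end{definition}

The losing bids thus select the winner's entire menu.

\begin{theorem}\label{thm:multi}
For any number of agents and any cost,
\[
\OPT(c)=\E\big[\max_i\psi_i(v_i)\big]=\int_0^\infty\Big(1-\prod_i\big(1+\Gamma_i'(\lambda)\big)\Big)d\lambda .
\]
The virtual second-price auction is truthful, and comes arbitrarily close to this value for a suitable grid and $\delta$.
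\end{theorem}

\begin{proof}
Write $\psi^*=\max_i\psi_i(v_i)$. The second equality follows from independence and Lemma~\ref{lem:index}(1). Since at most one agent is served and $c(0)=0$, the net reward is the sum of the net rewards from the individual agents.

Consider any truthful SWAC, and fix an agent $i$ and the other bids. By Proposition~\ref{prop:basic}, the bids on which $i$ is served form a cut $S$. Apply Theorem~\ref{thm:single} with the cost $c(x)+\lambda\one_{x>0}$. It shows that the conditional expected net reward from $i$, under $c$, is at most $\Gamma_i(\lambda)+\lambda Q_i(S)$ for every $\lambda\ge0$. By Lemma~\ref{lem:index}(2), it is at most $\E[\psi_i\one_S]$. Averaging over the other bids and summing, the expected net reward is at most
\[
\E\Big[\sum_i\psi_i(v_i)\one_{i\text{ is served}}\Big]\le\E[\psi^*].
\]

Now fix the other bids in the virtual second-price auction. Either no level wins for $i$, or $i$ wins exactly on $S_i(\lambda_s)$, where $s$ does not depend on $v_i$. This is exactly the set served by $L_i(\lambda_s)$. So $i$ faces either the empty auction or $\mathsf A(L_i(\lambda_s),\delta)$, and truthfulness follows from Lemma~\ref{lem:truthful}. That lemma and Lemma~\ref{lem:index}(3) show that the expected net reward is at least
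\begin{equation}\label{eq:achieved}
\E\Big[\sum_i\psi_i(v_i)\one_{i\text{ wins}}\Big]-\delta n\sum_i\E[H_i].
\end{equation}
Take $\lambda_s=s\eta$. By~\eqref{eq:sandwich}, the highest level $s^*$ satisfies $s^*\eta\ge\min\{\psi^*-\eta,K\eta\}$, and the sum inside the first expectation is at least $s^*\eta$. Letting $\eta,\delta\to0$ and $K\eta\to\infty$ completes the proof.
\end{proof}

\subsection{Computing the Mechanism}

Fix an agent and a family $\mathcal G$ of $m\ge2$ cuts that includes $\emptyset$. The ladders with cuts in $\mathcal G$ form an admissible family. Set $F_{n+1}(\emptyset)=0$ and $F_{n+1}(U)=-\infty$ for $U\neq\emptyset$. For $j=n,\dots,1$ and $U\in\mathcal G$, compute
\begin{equation}\label{eq:dp}
F_j(U)=G(U)-\gamma_jQ(U)-\ell(U)B(U)^-+\max_{U'\in\mathcal G,\ U'\subseteq U}\big\{\ell(U)B(U')^-+F_{j+1}(U')\big\}.
\end{equation}
By~\eqref{eq:Phi}, $F_1(U)$ is the best value of such a ladder with $U_1=U$. The ladder is recovered from the maximizers.

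The maximum in~\eqref{eq:dp} evaluates an upper envelope of lines at the point $\ell(U)$. If cuts are processed from smallest to largest, the lines arrive in order of slope, by Proposition~\ref{prop:parts}. We keep the envelope on a stack and query it by binary search. The table thus takes $O(nm\log m)$ operations.

For this family, $\Gamma(\lambda)=\max_U\{F_1(U)-\lambda Q(U)\}$. So the virtual value is almost surely zero or a positive slope of the upper concave hull of the points $(Q(U),F_1(U))$. List zero and the positive slopes of all agents, and put one grid point strictly between each two consecutive values. By~\eqref{eq:sandwich}, the first term of~\eqref{eq:achieved} then equals $\E[\max_i\psi_i]$ exactly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two parts follow from Lemma~\ref{lem:reduction} and Theorems~\ref{thm:single} and~\ref{thm:multi}.

For the third, consider an agent with support $z_1<\dots<z_m$. Among the cuts that contain exactly the support points $z_s,\dots,z_m$, keep one. If their common value of $B$ is nonnegative, keep the smallest, $\V\cap[z_s,\infty)$. Otherwise keep the largest, which is $\V\cap(z_{s-1},\infty)$, or $\V$ if $s=1$. Among cuts of mass zero, keep $\emptyset$.

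Replacing cuts by these representatives preserves chains and the values $Q,A,B$. It does not decrease $\Phi$. Indeed, consider a cut of positive mass. If $B\ge0$, its threshold can only rise and its entry price has coefficient zero. If $B<0$, its entry price can only fall and $B^+=0$. So these $m+1$ cuts give the exact function $\Gamma$.

Process the days in the order $n,\dots,1$. On each day, run~\eqref{eq:dp} for every agent, and compute $\E[\max_i\psi_i]$ by sorting the virtual values and sweeping through them. The total is $O(nM\log M)$ operations.
\end{proof}

For rational input the bit complexity is also polynomial. Each $R_d$ is the expected reward of our mechanism with $\delta=0$ and truthful bids, where payments are sums of support points. Its denominator therefore divides the product of the input denominators.

\begin{corollary}
Suppose that $\V\subseteq[0,1]$ and $|a|,|b|\le1$ for each of the $k$ agents in the game, and that quantiles and $Q,A,B$ can be evaluated. Then a truthful mechanism within an additive $\varepsilon$ of optimal is computed in $\mathrm{poly}(n,k,1/\varepsilon)$ operations.
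\end{corollary}

\begin{proof}
For each agent, let $\mathcal G$ contain $\emptyset$, $\V$, and the open and closed cuts at all multiples of $\eta$ and at the quantiles of order $\eta,2\eta,\dots$. Round each cut $U$ to the largest $\hat U\in\mathcal G$ contained in it. This preserves chains, $Q(U\setminus\hat U)\le\eta$, and $\hat U=\V$ exactly when $U=\V$. Either $\hat U$ is empty or its threshold is within $\eta$ of $t(U)$. Costs can only fall, so each summand of $\Phi$ falls by $O(\eta)$.

The restricted family therefore has $\hat\Gamma(\lambda)\ge\Gamma(\lambda)-O(n\eta)$ for all $\lambda\ge0$. By the upper-bound proof in Theorem~\ref{thm:multi}, $\OPT(c)$ exceeds $\E[\max_i\hat\psi_i]$ by at most $O(n\eta)$ per agent. The restricted auction achieves the latter value up to $O(n\delta)$ per agent. Apply Lemma~\ref{lem:reduction} with $R_d=R_{d+1}+\E[\max_i\hat\psi_i]$ and $\eta=\delta=\Theta(\varepsilon/(nk))$.
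\end{proof}

\section{Gap Between Lotteries and Deterministic Pricing}\label{sec:lottery}

We now let the outcome depend on a random seed drawn after the bids. A bid is \emph{safe} for valuation $v$ if $v$ can afford the resulting schedule with probability one, over the seed and the other agents' truthful bids. An auction is \emph{Bayesian truthful} if the truthful bid is always safe and maximizes expected utility among safe bids. This class includes all truthful SWACs.

The cuts of agent $i$, with values $G_i(U)$, form an admissible family by Lemma~\ref{lem:attain}. Let
$\Lambda_i(\lambda)=\max_U\{G_i(U)-\lambda Q_i(U)\}$,
and let $\theta_i$ be the virtual value given by Lemma~\ref{lem:index}. Write $c^*(z)=\max_{x\in\{0,\dots,n\}}\{xz-c(x)\}$.

\begin{theorem}\label{thm:lottery}
The supremum of the expected net reward over Bayesian truthful auctions is
\[
\E\big[c^*\big(\max_i\theta_i(v_i)\big)\big].
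\]
It is approached by auctions that randomize only payments and are truthful, in expectation over the seed, for every fixed profile of the other bids.
\end{theorem}

The proof of Lemma~\ref{lem:reduction} applies unchanged, so this also solves the rental game with lotteries.

\begin{proof}
\emph{Upper bound.} Fix an agent, and let $X(v)$ and $P(v)$ be the expected length and payment of bid $v$. A bid that is safe for one valuation is safe for all higher ones. So $(X,P)$ is downward truthful on every finite set.

Let $\lambda:[0,n]\to[0,\infty)$ be bounded and measurable, and put $\kappa(x)=\int_0^x\lambda(y)dy$. Apply Lemma~\ref{lem:merge} to a sample of size $N$. For the resulting blocks, let $S_j=\V\cap[\min T_j,\infty)$ and $x_0=P_0=0$. Downward truthfulness gives $P_j-P_{j-1}\le(x_j-x_{j-1})t(S_j)$. The subtracted sum in~\eqref{eq:parts} is nonnegative, so
\[
\E_N[aX+bP-\kappa(X)]\le\sum_j\int_{x_{j-1}}^{x_j}\big(G_N(S_j)-\lambda(y)Q_N(S_j)\big)dy .
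\]
Put $\rho(y)=\Pr[X(v)>y]$. Letting $N\to\infty$, and using Lemma~\ref{lem:sample} and $\Lambda\ge0$, gives
\begin{equation}\label{eq:lotdual}
\E[aX+bP]\le\int_0^n\big(\Lambda(\lambda(y))+\lambda(y)\rho(y)\big)dy .
\end{equation}

Let $z(q)=\inf\{u\ge0:\Pr[\theta>u]\le q\}$ for $q\in(0,1]$, and let $z(0)=\infty$. This is the non-increasing rearrangement of $\theta$. By Lemma~\ref{lem:index}(1), $\Lambda(z(q))+qz(q)=\int_0^qz$ for $q>0$. With $\lambda(y)=\min\{K,z(\rho(y))\}$, the integrand in~\eqref{eq:lotdual} is at most $\Lambda(K)+\int_0^{\rho(y)}z$. As $K\to\infty$, we obtain
\[
\E[aX+bP]\le\int_0^n\int_0^{\rho(y)}z(q)\,dq\,dy .
\]
Let $\xi$ be the quantile of $X(v)$ counted from the top, with ties broken by fresh independent randomness. Then $\xi$ is uniform on $[0,1]$, and for each $y$ the events $\{X(v)>y\}$ and $\{\xi<\rho(y)\}$ agree almost surely. So the double integral equals $\E[ZX(v)]$, where $Z=z(\xi)$.

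Construct such a $Z_i$ for each agent. These variables are independent, and $Z_i$ has the law of $\theta_i(v_i)$. Given $v_i$, the variable $Z_i$ is independent of the realized length $\tilde X_i$ of $i$'s rental. The expected net reward is therefore at most
\[
\E\Big[\sum_i\big(Z_i\tilde X_i-c(\tilde X_i)\big)\Big]\le\E\big[c^*(\max_iZ_i)\big].
\]

\emph{Construction.} Choose the winner as in Definition~\ref{def:auction}, with $\lambda_s=s\eta$ and the cuts $S_i(\lambda_s)$ that define $\theta_i$. A winner whose own level is $s$ receives the smallest length that maximizes $x\lambda_s-c(x)$. This length is non-decreasing in $s$. For fixed other bids, the allocation to $i$ is thus a ladder $(U_j)$ whose nonempty cuts have the form $S_i(\lambda_s)$.

Put $P_0=0$. Let $P_j-P_{j-1}$ be $t(U_j)$ if $B_i(U_j)\ge0$, and $\delta t(U_j)$ otherwise. A bid $v>0$ that receives $j\ge1$ days pays $v$ on every day with probability $P_j/(jv)$, and otherwise pays nothing. Bid $0$ pays nothing. The truthful bid is safe, and shorter rentals do not help because the increments are at most the thresholds. If $P_j>0$, a bid that receives $j$ days is unsafe for every lower valuation. If $P_j=0$, then $t(U_j)=0$, so only valuation $0$ can lie outside $U_j$, and it has nothing to gain. This proves truthfulness.

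Up to an error of $\delta n\E[H_i]$, the conditional expected reward from $i$ before costs is $\sum_jG_i(U_j)$. By Lemma~\ref{lem:index}(3), this is $\sum_j\E[\theta_i\one_{U_j}]$. Let $s^*$ be the highest level. The winner has $\theta_i\ge s^*\eta$, so the net reward is at least $\E[c^*(s^*\eta)]-\delta n\sum_i\E[H_i]$. As before, $s^*\eta\ge\min\{\max_i\theta_i-\eta,K\eta\}$. Since $c^*$ is non-decreasing and $n$-Lipschitz, the reward approaches the upper bound.
\end{proof}

\begin{corollary}
If $\E[b_i]\ge0$ for all agents, then lotteries and Bayesian truthfulness do not increase the optimum. If $b_i\le0$ for all agents, then the optimum with lotteries is that of a designer who sees valuations on arrival.
\end{corollary}

\begin{proof}
In the first case $B_i^-\equiv0$, by Proposition~\ref{prop:parts}. The prices in the construction are then $\pi=\mu$, and Lemma~\ref{lem:truthful} implements them deterministically. In the second case $G_i=A_i$, so $\Lambda_i(\lambda)=\E[(a_i-\lambda)^+]$ and $\theta_i$ has the law of $a_i^+$. The optimum is thus $\E[\max_{i,x}\{a_i(v_i)x-c(x)\}]$.
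\end{proof}

The gap can be strict. For consumer surplus with $v$ uniform on $[0,1]$, describe a ladder by thresholds $0\le t_1\le\dots\le t_{n+1}=1$, where $1$ also stands for an empty cut. Then
\begin{equation}\label{eq:uniform}
\Phi=\sum_{j=1}^n\Big[(1-t_j)\Big(\frac{1+t_j}2-\gamma_j\Big)-t_j(t_{j+1}-t_j)\Big].
\end{equation}
On the first of two days with i.i.d.\ agents, $\gamma=(0,\frac12)$. The two summands are at most $\frac12$ and $0$, so $\OPT=\frac12$. With lotteries, the optimum is $\E[v+(v-\frac12)^+]=\frac58$.

\section{Limits of the Characterization}\label{sec:limits}

Both results below use a single agent and a convex cost with $\gamma_1=0$. Such costs arise in rental games with $b\le0$. Let the agent of each day $j\ge2$ have a known valuation $v_j$ with $a(v_j)=\gamma_j$. As these numbers are non-decreasing, it is optimal from any day $d\ge2$ onward to give each agent one free day. Hence $c_1(x)=\gamma_2+\dots+\gamma_x$.

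\subsection{Virtual Values Must Depend on the Cost}

\begin{proposition}\label{prop:novv}
Let $n=4$, let $v$ be uniform on $[0,1]$, and let the reward be consumer surplus. There is no function $\varphi$ such that, for every cost $c$, some optimal ladder maximizes $\varphi(v)x-c(x)$ for almost every $v$.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ exists. For $\gamma=(0,0.6,0.6,0.6)$, the thresholds $(0,0.8,0.8,0.8)$ give $\Phi=0.52$ in~\eqref{eq:uniform}, while $t_2=1$ gives at most $\frac12$. So every optimal ladder allocates at least two days with positive probability. This forces $\varphi\ge0.6$ on a set of positive measure.

For $\gamma=(0,0.55,1,1)$, use $\sum_{j\ge2}t_j(t_{j+1}-t_j)\ge t_2(1-t_2)$ to get
$\Phi\le\frac12-(1-t_2)(0.05+t_2/2)$.
One free day for everyone earns $\frac12$, so every optimal ladder has $t_2=1$. This forces $\varphi\le0.55$ almost everywhere, a contradiction.
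\end{proof}

\subsection{Non-Monotone Reward: NP-Hardness}

\begin{theorem}\label{thm:hard}
Without monotonicity of $a$, computing $\OPT(c)$ for one agent with finite support is NP-hard. This holds even if $b=0$ and $a$ is non-decreasing on all support points except the largest. Computing the value of a rental game with non-monotone rewards is therefore NP-hard too.
\end{theorem}

\begin{proof}
We reduce from knapsack, with positive integer sizes $s_1,\dots,s_r$, positive integer profits $f_1,\dots,f_r$, and integer capacity $C\ge0$. The support is $w_0<y_1<w_1<\dots<y_r<w_r<z$, where
\[
y_k=w_{k-1}+1,\qquad w_k=y_k+s_k,\qquad z=w_r+1 .
\]
The differences between these points do not depend on $w_0$, so we can choose $w_0>0$ with
\begin{equation}\label{eq:capacity}
2w_0-\sum_{k=1}^r(z-w_k)=w_r+C+\tfrac12 .
\end{equation}
Give $y_k$ weight $f_k$, give every other point weight $1+\sum_kf_k$, and let probabilities be proportional to weights. Define target lengths $x^*(w_0)=x^*(z)=2$ and $x^*(y_k)=x^*(w_k)=k+2$. Set $n=r+2$, $c(x)=x(x-1)/2$ and $a=x^*-\frac12$ on the support. Then
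\[
a(v)x-c(x)=\tfrac12x^*(v)^2-\tfrac12\big(x-x^*(v)\big)^2 .
\]
So the designer minimizes the \emph{loss}, the weighted sum of $(X-x^*)^2$. We show that the minimum loss is the minimum of $\sum_{k\notin J}f_k$ over feasible knapsack solutions $J$.

For $J\subseteq\{1,\dots,r\}$, let $\tau_k=y_k$ if $k\in J$, and $\tau_k=w_k$ otherwise. By~\eqref{eq:capacity},
\[
P_J:=2w_0-\sum_k(z-\tau_k)=w_r+C+\tfrac12-\sum_{k\in J}s_k .
\]

Suppose that $J$ is feasible. Offer the empty schedule and, for $k=0,\dots,r$, a rental of $k+2$ days at total price $2w_0+\tau_1+\dots+\tau_k$, paid at a fixed rate. Among these offers, a valuation $v\ge w_0$ optimally takes $2+|\{k:\tau_k\le v\}|$ days, and $z$ gets utility $2z-P_J$. Add a two-day offer of total price $P_J\le2z$ and first payment $\min\{z,P_J\}>w_r$. Within the support only $z$ can afford it. Since $z$ is indifferent, we may assign it to $z$. Valuations outside the support take their best affordable offer. This truthful SWAC has loss $\sum_{k\notin J}f_k$.

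Conversely, $J=\emptyset$ is feasible, so an optimal SWAC has loss at most $\sum_kf_k$. It therefore meets the targets of $w_0,\dots,w_r$ and $z$. Let $J=\{k:X(y_k)=k+2\}$, so that its loss is at least $\sum_{k\notin J}f_k$. Proposition~\ref{prop:basic} does not involve the reward. Its first part, applied through $y_k$ when $k\in J$, together with individual rationality of $w_0$, gives
\[
P(w_0)\le2w_0,\qquad P(w_k)\le P(w_{k-1})+\tau_k,\qquad P(z)\le P(w_r)-rz .
\]
Hence $P(z)\le P_J$. Its third part gives $P(z)\ge w_r$. So $\sum_{k\in J}s_k\le C+\frac12$, and $J$ is feasible.
\end{proof}

\section{Future Directions}\label{sec:future}

\paragraph{Other attitudes toward lotteries.}
Theorem~\ref{thm:lottery} assumes that agents reject any risk of debt. It does not cover agents who require stagewise IR only in expectation, or who may abandon a rental when an unaffordable payment is drawn. A rare charge need not deter such agents from overbidding.

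\paragraph{Several simultaneous renters.}
Theorem~\ref{thm:multi} uses the fact that agents interact only through who is served. With several winners and a cost that depends on their total allocation, their durations interact as well. Concave costs in this setting are treated for consumer surplus in~\cite{BOT26}, and we leave general costs open.

\end{document}
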